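\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\to{\longrightarrow}
\def\ord{\operatorname{ord}}
\def\val{\operatorname{val}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\Tr{\operatorname{Tr}}
\def\frakm{\mathfrak{m}}
\def\frakn{\mathfrak{n}}
\def\frakp{\mathfrak{p}}
\def\gl{\mathfrak{gl}}
\def\calK{\mathcal{K}}
\def\calO{\mathcal{O}}
\def\calU{\mathcal{U}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\PP{\mathbb{P}}

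\begin{document}
\title[Hankel determinantal rings are strongly $F$-regular]{Hankel determinantal rings are strongly $F$-regular, but are rarely pure subrings of regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hankel determinantal rings are strongly $F$-regular in every positive characteristic. In characteristic zero, we determine which of them have a differential operator of negative degree: for the ring defined by the maximal minors of a $t\times n$ Hankel matrix, with $2\le t\le n$, this happens precisely when $t=2$, or $t=3$ and $n\le 4$. As a consequence, we decide which of these rings are pure subrings of regular rings in characteristic zero, with the $3\times 4$ matrix as the only case left open. This answers two questions of Conca, Mostafazadehfard, Singh, and Varbaro, the first affirmatively and the second negatively.
\end{abstract}
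\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\FF$ be a field, let $2\le t\le n$ be integers, and consider the Hankel matrix of indeterminates
\[
H:=\begin{pmatrix}
x_1 & x_2 & \cdots & x_n\\
x_2 & x_3 & \cdots & x_{n+1}\\
\vdots & \vdots & & \vdots\\
x_t & x_{t+1} & \cdots & x_{n+t-1}
\end{pmatrix}.
\]
The subject of this paper is the \emph{Hankel determinantal ring}
\[
R:=\FF[x_1,\dots,x_{n+t-1}]/I_t(H),
\]
whose spectrum is the cone over a secant variety of a rational normal curve.

Conca, Mostafazadehfard, Singh, and Varbaro \cite[Theorem~2.1]{CMSV} showed that $R$ has rational singularities in characteristic zero, and is $F$-rational in characteristic $p\ge t$. They asked whether two stronger properties hold: whether $R$ is $F$-regular in positive characteristic \cite[Question~4.8]{CMSV}, and whether $R$ is a pure subring of a polynomial ring \cite[Question~2.4]{CMSV}. The latter would account for the rational singularities by way of Boutot's theorem~\cite{Boutot}, as happens for generic, symmetric, and pfaffian determinantal rings. Since then, Raicu and Sam~\cite{Raicu-Sam} have reproved that the singularities are rational using Schwarzenberger bundles. In characteristic zero, Ein, Niu, and Park~\cite{ENP} have shown that the projective secant varieties are log terminal and Fano, and Chau and Kummini~\cite{Chau-Kummini} have obtained rational singularities for maximal minors of all $1$-generic matrices. Recently, J.~Singh and Zade~\cite{Singh-Zade} established strong $F$-regularity in the hypersurface case $t=n$, and left the general case as a question.

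We prove that $R$ is strongly $F$-regular for all $t$, $n$, and $p$, Theorem~\ref{theorem:fregular}. The proof is short: the Frobenius splitting constructed in~\cite{CMSV} turns out to be compatible with a divisor whose complement is smooth and affine.

Most of the paper concerns the second question, where the answer is negative. It was shown in \cite[Proposition~2.2]{CMSV} that one natural embedding of $R$ in a polynomial ring is not pure when $t\ge3$. We prove that, in characteristic zero, \emph{no} embedding of $R$ in \emph{any} regular ring is pure if $t\ge 4$, or if $t=3$ and $n\ge5$. On the other hand, pure embeddings in polynomial rings exist if $t=2$ or $t=n=3$; see Theorem~\ref{theorem:pure}. We do not settle the one remaining case $(t,n)=(3,4)$, nor the question in positive characteristic.

The obstruction is the absence of differential operators of negative degree. That direct summands of regular rings have such operators is due to Smith \cite[Proposition~3.1]{Smith}. Following Hsiao~\cite{Hsiao}, Mallory \cite{Mallory:bigness, Mallory:summands} applied this to cones over smooth Fano varieties whose tangent bundle is not big. Secant varieties of rational normal curves are singular, and we work instead with an extremal coefficient of the symbol of an operator; this reduces the problem to an inequality for curves in $\PP^1\times\PP^1$. The result is a complete list of the Hankel determinantal rings of characteristic zero that have an operator of negative degree, Theorem~\ref{theorem:operators}.

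%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalities}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the following result of Gruson and Peskine \cite[Lemme~2.3]{Gruson-Peskine}; see also \cite[Corollary~2.2]{Conca}. For a Hankel matrix with at least $j$ rows and at least $j$ columns, the ideal of size $j$ minors depends only on $j$ and on the list of entries, and not on the shape of the matrix. Nothing is lost, therefore, by considering only maximal minors.

The ring $R$ is a standard graded normal domain of dimension $2t-2$, see \cite[Section~1]{CMSV}. Let $\frakp$ be the ideal of $R$ generated by the size $t-1$ minors of the first $t-1$ rows of~$H$, and let $\Delta$ be the upper left minor of $H$ of size $t-1$. By \cite[Section~3]{CMSV}, in particular Lemma~3.4 of that paper:
\begin{enumerate}[\ \rm(i)]
\item $\frakp$ is a prime of height one, and is the radical of $\Delta R$;
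\item $R_\Delta$ is a localization of a polynomial ring.
\end{enumerate}

An $\FF$-linear map $\delta$ from $R$ to an $R$-module is a \emph{differential operator} of order at most $N$ if every $(N+1)$-fold commutator of $\delta$ with elements of $R$ is zero. An operator $\delta\colon R\to R$ has \emph{degree} $e$ if $\delta(R_j)\subseteq R_{j+e}$ for all $j$. Formation of the space of operators of degree $e$ commutes with extension of the field $\FF$.

\begin{notation}
We write $\frakm$ for the homogeneous maximal ideal of $R$, and $\widehat{R}$ for the $\frakm$-adic completion. Set
\[
k:=t-1,\qquad d:=n+t-2,\qquad m:=n-t+2.
\]
Thus the indeterminates are $x_1,\dots,x_{d+1}$, the dimension of $R$ is $2k$, the ideal $I_t(H)$ has height $m-1$, and
\[
m\ =\ d-2(k-1)\ \ge\ 2.
\]
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\texorpdfstring{$F$}{F}-regularity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

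\begin{theorem}
\label{theorem:fregular}
Let $R$ be a Hankel determinantal ring over a field $\FF$ of characteristic $p>0$. Then $R$ is $F$-regular. If $\FF$ is $F$-finite, then $R$ is strongly $F$-regular.
\end{theorem}

In particular, the hypothesis $p\ge t$ in \cite[Theorem~2.1]{CMSV} is not needed.

An additive map $\phi$ is \emph{$q^{-1}$-linear} if $\phi(r^qr')=r\phi(r')$ for all $r,r'$. We use the criterion of Hochster and Huneke \cite[Theorem~3.3]{HH:strong}: if $c$ is a nonzero element of an $F$-finite domain~$R$ such that $R_c$ is regular, and if some $q^{-1}$-linear map $R\to R$ with $q=p^e$ takes $c$ to~$1$, then $R$ is strongly $F$-regular.

The polynomial $f$ in the next lemma, and its relation to $I_t(H)$, are from the proof of \cite[Theorem~4.1]{CMSV}; what we need in addition is its relation to $\frakp$. Compare also the work of Seccia~\cite{Seccia}, where Hankel ideals are shown to be Knutson ideals.

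\begin{lemma}
\label{lemma:splitting}
Suppose $\FF$ is perfect. Then there is a $p^{-1}$-linear map $\phi\colon R\to R$ such that $\phi(1)=1$ and $\phi(\frakp)\subseteq\frakp$.
\end{lemma}

\begin{proof}
Set $A:=\FF[x_1,\dots,x_{d+1}]$ and $I:=I_t(H)$, and let $J$ be the preimage of $\frakp$ in $A$. Then $J$ is a prime of height $m$, generated by the size $t-1$ minors of a Hankel matrix in $x_1,\dots,x_d$.

Let $H_1$ be the square Hankel matrix whose diagonal consists of all the $x_j$ with $j$ odd, and $H_2$ the one whose diagonal consists of all the $x_j$ with $j$ even. Their sizes add up to $d+1$, and exactly one of them involves $x_{d+1}$. The polynomial
\[
f:=\det H_1\cdot\det H_2
\]
is homogeneous, with lexicographic initial term $x_1x_2\cdots x_{d+1}$.

If $Q$ is a prime, and a square matrix of size $r$ has rank at most $r'$ modulo $Q$, then its determinant vanishes to order at least $r-r'$ in $A_Q$. By the result of Gruson and Peskine, both $H_1$ and $H_2$ have rank at most $t-1$ modulo $I$, and the one not involving $x_{d+1}$ has rank at most $t-2$ modulo $J$. Since $d+1-2(t-1)=m-1$, it follows that
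\[
f\in I^{(m-1)}\quad\text{and}\quad f\in J^{(m)}.
\]

Let $Q$ be either $I$ or $J$, and let $h$ be its height, so that $f\in Q^{(h)}$. As $QA_Q$ has $h$ generators,
\[
f^{p-1}QA_Q\ \subseteq\ Q^{h(p-1)+1}A_Q\ \subseteq\ Q^{[p]}A_Q.
\]
The ideal $Q^{[p]}$ is $Q$-primary because Frobenius is flat on $A$. Hence $f^{p-1}Q\subseteq Q^{[p]}$.

Let $\Tr\colon A\to A$ be the $p^{-1}$-linear map that takes $(x_1\cdots x_{d+1})^{p-1}$ to $1$, and every other monomial with all exponents less than $p$ to $0$. The map $r\mapsto\Tr(f^{p-1}r)$ preserves both $I$ and $J$. It takes $1$ to $1$, since $f^{p-1}$ is homogeneous with initial term $(x_1\cdots x_{d+1})^{p-1}$. The induced map on $R$ is the required $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fregular}]
Both properties descend along the faithfully flat extension obtained by replacing $\FF$ with its perfect closure, and strong $F$-regularity implies $F$-regularity; see \cite[Theorem~3.1]{HH:strong} and \cite[Proposition~4.12]{HH:JAMS}. So assume that $\FF$ is perfect.

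Extend the map $\phi$ of Lemma~\ref{lemma:splitting} to the fraction field of $R$. Let $\pi$ be a uniformizer of~$R_\frakp$, and choose $q=p^e$ greater than the valuation of $\Delta$ in $R_\frakp$. We claim that the $q^{-1}$-linear map
\[
\psi(r):=\phi^e(r/\Delta)
\]
takes $R$ to $R$. Since $R$ is normal, it suffices to check that $\psi(r)$ lies in each localization of $R$ at a height one prime. This is clear for primes other than $\frakp$, as they do not contain $\Delta$. At $\frakp$, the element $\pi^qr/\Delta$ lies in $\frakp R_\frakp$, so
\[
\psi(r)\ =\ \pi^{-1}\phi^e(\pi^qr/\Delta)\ \in\ \pi^{-1}\frakp R_\frakp\ =\ R_\frakp.
\]
This proves the claim. Since $\psi(\Delta)=1$ and $R_\Delta$ is regular, $R$ is strongly $F$-regular.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pure subrings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Regular rings are understood to be Noetherian. No finiteness or homogeneity condition is imposed on the ring homomorphisms below.

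\begin{theorem}
\label{theorem:pure}
Let $R$ be the $t\times n$ Hankel determinantal ring over a field of characteristic zero.
\begin{enumerate}[\ \rm(1)]
\item If $t=2$, or if $t=n=3$, then $R$ is a pure subring of a polynomial ring.
\item If $t\ge4$, or if $t=3$ and $n\ge5$, then none of $R$, $R_\frakm$, and $\widehat{R}$ is a pure subring of a regular ring.
\end{enumerate}
\end{theorem}

Thus, in case~(2), the vertex of $\Spec R$ is not even formally isomorphic to a singularity of the quotient of a smooth affine variety by a reductive group.

The link with differential operators is the following version of \cite[Proposition~3.1]{Smith}, in which purity replaces the existence of a splitting.

\begin{lemma}
\label{lemma:summand}
Suppose $\FF$ has characteristic zero, and that one of $R$, $R_\frakm$, and $\widehat{R}$ is a pure subring of a regular ring $S$. Then $R$ has a nonzero differential operator of degree $-1$.
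\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $R/\frakm$. In each case, the map $E\to S\otimes_RE$ is injective. Choose a maximal ideal $\frakn$ of $S$ at which the image of the socle of $E$ survives. The injectivity persists on replacing $S$ by the completion of $S_\frakn$, so we may assume that $S$ is a power series ring over a field containing $\FF$. Since $E$ is injective, the map $E\to S\otimes_RE$ has a left inverse, and this corresponds to an $R$-linear map
\[
\rho\colon S\to\Hom_R(E,E)=\widehat{R}\qquad\text{with }\ \rho(1)=1.
\]
In particular, $x_1$ is a nonzero power series, so some iterated partial derivative of $x_1$ is a unit. Hence there is a differential operator $\partial$ on $S$ with $\partial(x_1)=1$. The composition
\[
R\to S\overset{\partial}{\to} S\overset{\rho}{\to}\widehat{R}=\prod_{j\ge0}R_j
\]
is a differential operator taking $x_1$ to $1$. Its component of degree $-1$ is a differential operator on $R$ that also takes $x_1$ to $1$.
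\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:pure}]
(1) If $t=2$, then $R$ is a Veronese subring of a polynomial ring in two variables. Suppose $t=n=3$. The split orthogonal group $\mathrm{O}_2$ acts on the polynomial ring $C$ in the coordinates of three vectors $(a_i,b_i)$. By classical invariant theory~\cite{Weyl}, the invariant ring is generated by the elements $s_{ij}:=a_ib_j+a_jb_i$, and the only relation is the determinant of the symmetric $3\times3$ matrix $(s_{ij})$. This matrix is Hankel precisely when $s_{13}=s_{22}$. Since $\mathrm{O}_2$ is linearly reductive, $R$ is the invariant ring of, and hence a direct summand of,
\[
C/(a_1b_3+a_3b_1-2a_2b_2).
\]
After rescaling variables, this is the Pl\"ucker ring of the Grassmannian of planes in $\FF^4$. It is thus the invariant ring of $\mathrm{SL}_2$ acting on a polynomial ring in eight variables, and is a direct summand of that ring.

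(2) By Theorem~\ref{theorem:operators} below, $R$ has no nonzero differential operator of negative degree in these cases. Now apply Lemma~\ref{lemma:summand}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential operators of negative degree}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $\FF$ has characteristic zero.

\begin{theorem}
\label{theorem:operators}
The $t\times n$ Hankel determinantal ring $R$ has a nonzero differential operator of negative degree if and only if $t=2$, or $t=3$ and $n\le4$.
\end{theorem}

We begin by expressing the symbol of an operator in coordinates. Assume $k\ge2$, and set $\LL:=\FF(a_1,\dots,a_k,z_1,\dots,z_k)$. Consider the homomorphism
\[
R\to\LL,\qquad x_{j+1}\longmapsto a_1z_1^j+\dots+a_kz_k^j\quad\text{ for }\ 0\le j\le d,
\]
which is a form of the parametrization in \cite[Section~2]{CMSV}. Identify $R_1$ with the space of polynomials $P(Z)$ of degree at most $d$, where $x_{j+1}$ corresponds to $Z^j$. Then $P$ maps to $\sum a_iP(z_i)$, which has differential
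\[
\sum_{i=1}^k\Big(\theta_i\frac{\mathrm{d}a_i}{a_i}+\xi_i\,\mathrm{d}z_i\Big),
\qquad\text{where }\ \theta_i:=a_iP(z_i)\ \text{ and }\ \xi_i:=a_iP'(z_i).
\]
Since $d\ge2k-1$, Hermite interpolation shows that the $\theta_i$ and $\xi_i$ are linearly independent forms in the coefficients of $P$. The image of $R$ therefore has dimension $2k$. So $R$ embeds in $\LL$, and $\LL$ is finite over the fraction field of $R$.

Let $\delta$ be a nonzero differential operator on $R$, of degree $e$ and order exactly $N$. The commutator $[\cdots[\delta,r_1],\dots,r_N]$ is an element of $R$; it is symmetric in $r_1,\dots,r_N$, and is a derivation in each of them. As $R$ is generated by $R_1$, and the characteristic is zero,
\[
\sigma(P):=[\cdots[\delta,P],\dots,P]
\]
is a nonzero form of degree $N$ in the coefficients of $P$, with coefficients in $R_{N+e}$. It depends only on the differential of $P$, so
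\[
\sigma(P)\ =\ \Psi(\theta_1,\xi_1,\dots,\theta_k,\xi_k)
\]
for a unique form $\Psi$ of degree $N$ over $\LL$. By uniqueness, $\Psi$ is invariant under permutations of the indices $1,\dots,k$.

From now on, regard the $\theta_i$ and $\xi_i$ as indeterminates. One recovers $\Psi$ by evaluating $\sigma$ at \emph{any} polynomial $P$ of degree at most $d$ that satisfies
\[
P(z_i)=\theta_i/a_i\quad\text{ and }\quad P'(z_i)=\xi_i/a_i\quad\text{ for }\ 1\le i\le k.
\tag{$*$}
\]
Using the Hermite interpolant, we see that $\Psi$ is a Laurent polynomial in the $a_i$,
\[
\Psi\ =\sum_{\beta_1+\dots+\beta_k=e}a_1^{\beta_1}\cdots a_k^{\beta_k}\,\Psi_\beta,
\]
where each $\Psi_\beta$ is a polynomial in the $z_i$, $\theta_i$, $\xi_i$, and the elements $1/(z_i-z_j)$.

Let $-s$ be the least exponent of any $a_i$ that occurs in $\Psi$. By symmetry, there is an exponent vector
\[
\alpha=(\ell_1-s,\ \dots,\ \ell_{k-1}-s,\ -s),\qquad \ell_1\ge\dots\ge\ell_{k-1}\ge0,
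\]
with $\Psi_\alpha\neq0$. Note that $e=\ell_1+\dots+\ell_{k-1}-ks$. Our goal is to bound $s$ in terms of the $\ell_i$.

Write $z,\theta,\xi$ for $z_k,\theta_k,\xi_k$, and set $\KK:=\FF(z_1,\dots,z_{k-1})$. Regard $\Psi_\alpha$ as a polynomial in the $\theta_i,\xi_i$ with $i<k$. Choose a monomial of largest degree in it, and let $g_0$ be its coefficient. Then
\[
g:=g_0\prod_{i<k}(z-z_i)^{2s}
\]
is a nonzero form in $\theta,\xi$, of degree $\nu$ say. Its coefficients lie in $\KK(z)$, and are regular away from $z_1,\dots,z_{k-1},\infty$. Let $\calO_1,\dots,\calO_{k-1},\calO_\infty$ be the local rings of $\PP^1_\KK$ at these points.

\begin{lemma}
\label{lemma:local}
The form $g$ has the following properties:
\begin{enumerate}[\ \rm(1)]
\item $z^{ms}g\in\calO_\infty[\theta,\ dz\theta-z^2\xi]$;
\item for $i<k$ and $\epsilon:=z_i-z$, one has
\[
\epsilon^{2\ell_i}g\in\calO_i[\epsilon\theta,\ \epsilon\xi]\qquad\text{and}\qquad g\in\calO_i[\theta,\ \xi+2\theta/\epsilon].
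\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set $a':=a_kz^d$. Then each $x_j$ lies in $\calO_\infty[a_1,\dots,a_{k-1},a']$. In terms of the reversed polynomial $P^*(Z):=Z^dP(1/Z)$, the two conditions $(*)$ with $i=k$ read
\[
P^*(1/z)=\theta/a'\quad\text{ and }\quad(P^*)'(1/z)=(dz\theta-z^2\xi)/a'.
\]
In this form, the $2k$ linear conditions on $P$ are defined over $\calO_\infty$. They remain independent over its residue field, since $d\ge2k-1$, so they can be solved over $\calO_\infty$. Hence $\Psi$ is a polynomial over $\calO_\infty$ in
\[
(a')^{\pm1},\quad\theta,\quad dz\theta-z^2\xi,\quad\text{and the }\ a_i^{\pm1},\ \theta_i,\ \xi_i\ \text{ with }\ i<k.
\]
Since $a_k^{-s}=(a')^{-s}z^{ds}$, taking coefficients gives $z^{ds}g_0\in\calO_\infty[\theta,dz\theta-z^2\xi]$. It remains to recall that $m=d-2(k-1)$.

(2) Write $\ell:=\ell_i$ and $\calO:=\calO_i$, and let $j$ range over the indices other than $i$ and $k$. The coefficient of $\prod_ja_j^{\alpha_j}$ in $\Psi$ is homogeneous of degree $\ell-2s$ in $a_i,a_k$, with all exponents at least $-s$. It thus has the form
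\begin{equation}
\label{equation:edge}
a_i^{\ell-s}a_k^{-s}\,G(a_k/a_i),
\end{equation}
where $G$ is a polynomial of degree at most $\ell$, and $G(0)=\Psi_\alpha$.

Let $c_0,c_1,c_2,c_3$ be the successive divided differences of $P$ at the nodes $z,z,z_i,z_i$. Thus $c_0=P(z)$ and $c_1=P'(z)$, while
\begin{align*}
\epsilon^3c_3&\ =\ \epsilon\big(P'(z)+P'(z_i)\big)-2\big(P(z_i)-P(z)\big),\\
2c_2&\ =\ \big(P'(z_i)-P'(z)\big)/\epsilon-\epsilon c_3.
\end{align*}
By $(*)$, these are expressions in $\epsilon,a_i,a_k,\theta_i,\xi_i,\theta,\xi$. They give the remainder of $P$ modulo $(Z-z)^2(Z-z_i)^2$. By the Chinese remainder theorem over $\calO$, the coefficients of the Hermite interpolant are $\calO$-linear combinations of $c_0,\dots,c_3$ and the $\theta_j/a_j$ and $\xi_j/a_j$. Also, $x_1,\dots,x_{d+1}$ are $\calO$-linear combinations of $a_i+a_k$, $\epsilon a_k$, and the $a_j$. It follows that the element~\eqref{equation:edge} belongs to
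\begin{equation}
\label{equation:ring}
\calO[a_i+a_k,\ \epsilon a_k,\ c_0,\ c_1,\ c_2,\ c_3,\ \theta_j,\ \xi_j].
\end{equation}

Introduce the variables
\[
X:=\epsilon\xi,\qquad Y:=\epsilon\theta,\qquad\theta_+:=\theta_i+\theta,\qquad\xi_+:=\xi_i+\xi,
\]
and the polynomial ring $B:=\calO[X,Y,\theta_+,\xi_+,\theta_j,\xi_j]$. The coefficients of $G$ lie in $B[1/\epsilon]$. Set
\[
U:=\epsilon X+2Y\qquad\text{and}\qquad W:=2X+2\theta_+-\epsilon\xi_+.
\]
Let $T$ be a new indeterminate, and let $V$ be the discrete valuation ring $B[T]_{(\epsilon)}$. Define $y$ by
\begin{equation}
\label{equation:y}
\frac{1}{1+y}\ =\ 1+\frac{\epsilon^2T-U}{\epsilon W},
\end{equation}
or equivalently by $U+y(U-\epsilon W)=\epsilon^2T(1+y)$. Since $U$ and $W$ are units of $V$, so are $\eta:=(1+y)/\epsilon$ and $y$.

Now substitute $a_i=1/\epsilon$ and $a_k=y/\epsilon$. Then $a_i+a_k=\eta$ and $\epsilon a_k=y$, and $(*)$ becomes
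\[
P(z)=Y/y,\qquad P'(z)=X/y,\qquad P(z_i)=\epsilon\theta_+-Y,\qquad P'(z_i)=\epsilon\xi_+-X.
\]
The formula for $c_3$ gives $y\epsilon^3c_3=U+y(U-\epsilon W)$. Consequently
\[
c_0=Y/y,\qquad c_1=X/y,\qquad c_3=T\eta/y,\qquad 2c_2=\xi_+-X\eta/y-\epsilon c_3.
\]
The substitution thus takes the ring~\eqref{equation:ring} into $V$. It takes~\eqref{equation:edge} to $\epsilon^{2s-\ell}y^{-s}G(y)$, so
\[
\epsilon^{2s}\,G(y)/(1+y)^\ell\ \in\ V.
\]
This element is a polynomial of degree at most $\ell$ in $1/(1+y)$. By~\eqref{equation:y}, it can be written as $\sum_{r=0}^\ell\kappa_rT^r$ with $\kappa_r\in B[1/\epsilon,1/W]$. Membership in $V$ means that each $\kappa_r$ lies in $B_{(\epsilon)}$, and therefore in $B[1/W]$. The value $y=0$ corresponds to $T=U/\epsilon^2=\xi+2\theta/\epsilon$, and we obtain
\begin{equation}
\label{equation:leading}
\epsilon^{2s}\,\Psi_\alpha\ =\ \sum_{r=0}^{\ell}\kappa_r\,(\xi+2\theta/\epsilon)^r\qquad\text{with }\ \kappa_r\in B[1/W].
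\end{equation}

The polynomial ring $B':=\calO[\theta,\xi+2\theta/\epsilon,\theta_+,\xi_+,\theta_j,\xi_j]$ contains $B$. In both $B$ and $B'$, the element $\epsilon$ is prime and does not divide $W$. Since $\Psi_\alpha\in B[1/\epsilon]$, and $\epsilon^2(\xi+2\theta/\epsilon)=U\in B$, equation~\eqref{equation:leading} gives
\[
\epsilon^{2s+2\ell}\,\Psi_\alpha\in B\qquad\text{and}\qquad\epsilon^{2s}\,\Psi_\alpha\in B'.
\]
Finally, rewriting $\Psi_\alpha$ in terms of $\theta_+,\xi_+$ instead of $\theta_i,\xi_i$ does not change the coefficients of the monomials of largest degree in $\theta_i,\xi_i,\theta_j,\xi_j$. One of these coefficients is $g_0$, and (2) follows.
\end{proof}

The global input is the following estimate for curves in $\PP^1\times\PP^1$.

\begin{lemma}
\label{lemma:curves}
Let $\omega_1\neq\omega_2$ and $\lambda\notin\{0,1,-1\}$ be elements of $\KK$. For a nonzero polynomial $h\in\KK[z,\zeta]$, let $\val_i(h)$ be the order of vanishing in $\tau$ of
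\[
h(\omega_i+\tau,\ \omega_i+\lambda\tau+c\tau^2),
\]
where $c$ is an indeterminate. If $\deg_zh\le D$ and $\deg_\zeta h\le\nu$, then
\[
2\big(\val_1(h)+\val_2(h)\big)\ \le\ 3(D+\nu).
\]
\end{lemma}

\begin{proof}
View $h$ as a curve of bidegree $(D,\nu)$ in $\PP^1\times\PP^1$. Both sides of the inequality are additive on curves. The valuation $\val_i$ is the monomial valuation that gives weights $1$ and $2$ to the local coordinates $z-\omega_i$ and $\zeta-\omega_i-\lambda(z-\omega_i)$. Hence the multiplicity of $h$ at $(\omega_i,\omega_i)$ is at least $\val_i(h)/2$, and a smooth curve through this point with slope $\lambda$ meets $h$ there with multiplicity at least $\val_i(h)$.

Let $C_1$ be the graph of the automorphism of $\PP^1$ that fixes $\omega_1$ and $\omega_2$, and has derivative $\lambda$ at $\omega_1$. Its derivative at $\omega_2$ is $1/\lambda\neq\lambda$. So $C_1$ has bidegree $(1,1)$, with $\val_1(C_1)=2$ and $\val_2(C_1)=1$, and the desired inequality is an equality for $C_1$. The same holds for the curve $C_2$ obtained by interchanging $\omega_1$ and $\omega_2$.

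We may therefore assume that neither $C_1$ nor $C_2$ is a component of $h$. Intersecting $h$ with these two curves gives
\[
D+\nu\ \ge\ \val_1(h)+\tfrac12\val_2(h)\qquad\text{and}\qquad D+\nu\ \ge\ \tfrac12\val_1(h)+\val_2(h).
\]
Adding, we get $3(D+\nu)\ge\frac94\big(\val_1(h)+\val_2(h)\big)$, which suffices.
\end{proof}

\begin{lemma}
\label{lemma:inequality}
If $k=2$, then $ms\le2\ell_1$. If $k\ge3$, then $3ms\le2(\ell_{k-2}+\ell_{k-1})$.
\end{lemma}

\begin{proof}
Set $\calK:=\{1\}$ if $k=2$, and $\calK:=\{k-2,k-1\}$ if $k\ge3$. We first remove the points $z_i$ with $i\notin\calK$ by a change of variable. Put
\[
v:=\xi+2\theta\sum_{i<k,\ i\notin\calK}\frac{1}{z_i-z},\qquad d':=m+2|\calK|,\qquad u:=zv-d'\theta.
\]
Then $u,v$ and $\theta,v$ generate the same $\KK[z]$-module. Write $g$ as a form in $u,v$. We read off the behavior of its coefficients from Lemma~\ref{lemma:local}.

At $z_i$ with $i\notin\calK$, one has $\calO_i[\theta,\xi+2\theta/\epsilon]=\calO_i[u,v]$, so the coefficients are regular. At $z_i$ with $i\in\calK$, one has $v-\xi\in\calO_i\theta$, so Lemma~\ref{lemma:local}~(2) holds with $v$ in place of $\xi$. In particular, the coefficients have order at least $\nu-2\ell_i$ there. At infinity, the equality $d=d'+2(k-1-|\calK|)$ gives
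\[
-zu\ =\ d'z\theta-z^2v\ \equiv\ dz\theta-z^2\xi\mod\calO_\infty\theta.
\]
So the ring in Lemma~\ref{lemma:local}~(1) is $\calO_\infty[\theta,zu]=\calO_\infty[zu,zv]$, and the coefficients have degree at most $\nu-ms$ in $z$. It follows that
\begin{equation}
\label{equation:h}
g\ =\ v^\nu\,h(z,u/v)\prod_{i\in\calK}(z-z_i)^{\nu-2\ell_i}
\end{equation}
for a nonzero polynomial $h\in\KK[z,\zeta]$ with $\deg_\zeta h\le\nu$ and
\[
\deg_zh\ \le\ D:=\nu-ms-\sum_{i\in\calK}(\nu-2\ell_i).
\]
If $k=2$, then $0\le D=2\ell_1-ms$, as asserted.

Suppose $k\ge3$, so that $D+\nu=2(\ell_{k-2}+\ell_{k-1})-ms$. Set $\lambda:=1-d'/2=-1-m/2$, and note that $\lambda\le-2$. For $i\in\calK$, substitute
\[
z=z_i+\tau,\qquad v=1/\tau,\qquad u/v=z_i+\lambda\tau+c\tau^2.
\]
Then $\epsilon=-\tau$, and
\[
\theta\ =\ \frac12-\frac{c\tau}{d'},\qquad v+\frac{2\theta}{\epsilon}\ =\ \frac{2c}{d'}.
\]
Both are regular at $\tau=0$. Since $g\in\calO_i[\theta,v+2\theta/\epsilon]$, so is $g$. By~\eqref{equation:h}, this says that $h(z_i+\tau,z_i+\lambda\tau+c\tau^2)$ is divisible by $\tau^{2\ell_i}$. Lemma~\ref{lemma:curves} now gives
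\[
4(\ell_{k-2}+\ell_{k-1})\ \le\ 3(D+\nu)\ =\ 6(\ell_{k-2}+\ell_{k-1})-3ms.\qedhere
\]
\end{proof}

We next treat the borderline case, where an operator is found by counting dimensions.

\begin{proposition}
\label{proposition:3by4}
The $3\times4$ Hankel determinantal ring has a nonzero differential operator of degree $-4$.
\end{proposition}

\begin{proof}
We may assume that $\FF$ is algebraically closed, and identify $\Spec R$ with the variety of binary quintics of catalecticant rank at most two. By Sylvester's classical description, it is the disjoint union of the prime divisor $\Sigma$ of quintics $y_1^4y_2$, where $y_1,y_2$ are linear forms, and the set of quintics $w_1^5+w_2^5$, where $w_1,w_2$ are independent linear forms. In the latter case, the pair $(w_1,w_2)$ is unique up to the group $\Gamma$ of order $50$ generated by the interchange of $w_1,w_2$ and their multiplication by fifth roots of unity.

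Let $S$ be the polynomial ring in the four coefficients of $w_1,w_2$, and let $\Lambda\in S$ be their determinant. Since $R$ is normal, the complement of $\Sigma$ is the spectrum of $(S_\Lambda)^\Gamma$. Change coordinates by $w_1=y_2+y_1$ and $w_2=y_2-y_1$. For $r\in S_\Lambda$, let $\ord r$ be the least degree in $y_2$ of a bihomogeneous component of $r$. We claim that
\begin{equation}
\label{equation:description}
R_j\ =\ \{r\in(S_\Lambda)^\Gamma\mid r\text{ is homogeneous of degree }5j,\text{ and }\ord r\ge j\}.
\end{equation}
To see this, consider the morphism to $\Spec R$ given by
\[
(y_1,y_2,\epsilon)\longmapsto\epsilon^{-1}\big((\epsilon y_2+y_1)^5+(\epsilon y_2-y_1)^5\big).
\]
It is dominant, and maps the hyperplane $\epsilon=0$ onto $\Sigma$. An invariant $r$ of degree $5j$ pulls back to $\epsilon^{-j}r(y_1,\epsilon y_2)$. So $r$ has no pole along $\Sigma$ if and only if $\ord r\ge j$, and the claim follows by normality.

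The Lie algebra $\gl_2$ acts on $S_\Lambda$ by the polarization operators $y_i\cdot\partial/\partial y_{i'}$, which preserve the total degree. Let $\Theta$ be the Euler operator, and complete it to a basis of $\gl_2$ with
\[
E_+:=y_2\cdot\frac{\partial}{\partial y_1},\qquad E_-:=y_1\cdot\frac{\partial}{\partial y_2},\qquad E_0:=y_2\cdot\frac{\partial}{\partial y_2}-\frac{\Theta}{5}.
\]
Let $\calU_N$ be the part of the enveloping algebra of filtration degree at most $N$. By the Poincar\'e--Birkhoff--Witt theorem, it has the basis
\[
M_{a,b,c,l}:=E_+^{\,a}\,E_-^{\,b}\,\Theta^c\prod_{i=0}^{l-1}(E_0-2i),\qquad a+b+c+l\le N.
\]
The interchange of $w_1$ and $w_2$ acts by $(y_1,y_2)\mapsto(-y_1,y_2)$. Hence, by~\eqref{equation:description}, the components of an element $r\in R_j$ have $y_2$-degrees among $j,j+2,j+4,\dots$, and $E_0$ acts on these components by $0,2,4,\dots$ respectively. It follows that
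\[
\ord(M_{a,b,c,l}\,r)\ \ge\ j+a-b+2l.
\]

The group $\Gamma$ acts on $\gl_2$ through a faithful action of a group of order $10$. Since $\calU_N$ is isomorphic to $\bigoplus_{i\le N}\Sym^i\gl_2$ as a $\Gamma$-module, the dimension of $(\calU_N)^\Gamma$ is asymptotic to $N^4/(24\cdot10)$. An invariant element involves only those $M_{a,b,c,l}$ with $a+b$ even, as the interchange negates $E_\pm$ and fixes $\Theta$ and $E_0$. The region
\[
\{(a,b,c,l)\in\mathbb{R}_{\ge0}^4\mid a+b+c+l\le1,\ \ b\ge a+2l\}
\]
has volume $1/144$, as is seen on substituting $b=a+2l+b'$. So the number of basis elements with $a+b$ even and $a-b+2l<6$ is asymptotic to $N^4/288$.

Since $1/240>1/288$, for large $N$ there is a nonzero element $M$ of $(\calU_N)^\Gamma$ that involves only basis elements with $a-b+2l\ge6$. The element $\Lambda^{10}$ is $\Gamma$-invariant, and is bihomogeneous of total degree $20$ and $y_2$-degree $10$. Thus, for $r\in R_j$, the element $\Lambda^{-10}Mr$ is invariant, has degree $5(j-4)$, and satisfies $\ord(\Lambda^{-10}Mr)\ge j-4$. By~\eqref{equation:description}, the operator $\Lambda^{-10}M$ takes $R_j$ to $R_{j-4}$.

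Lastly, $M$ is a nonzero operator on $S_\Lambda$, which is the coordinate ring of $\mathrm{GL}_2$. Its restriction to $R$ is nonzero because the fraction field of $S$ is finite and separable over that of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:operators}]
If $t=2$ or $t=n=3$, an operator of degree $-1$ exists by Theorem~\ref{theorem:pure}~(1) and Lemma~\ref{lemma:summand}, neither of which depends on the present section. The case $(t,n)=(3,4)$ is Proposition~\ref{proposition:3by4}.

In the remaining cases, either $k=2$ and $m\ge4$, or $k\ge3$. Suppose that $\delta$ is a nonzero operator of degree $e<0$. With the notation above, one has
\[
\ell_1+\dots+\ell_{k-1}\ <\ ks,
\]
and in particular $s>0$. If $k=2$ and $m\ge4$, then Lemma~\ref{lemma:inequality} gives $\ell_1\ge2s$, a contradiction. If $k\ge3$, then, since $\ell_{k-2}$ and $\ell_{k-1}$ are the two smallest of the $\ell_i$, and $m\ge2$, the same lemma gives
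\[
\ell_1+\dots+\ell_{k-1}\ \ge\ \frac{k-1}{2}(\ell_{k-2}+\ell_{k-1})\ \ge\ \frac{3(k-1)}{4}\,ms\ \ge\ \frac{3(k-1)}{2}\,s\ \ge\ ks,
\]
which is again a contradiction.
\end{proof}

\begin{remark}
In the range of Theorem~\ref{theorem:pure}~(2), the ideal $\frakm$ is stable under all differential operators, so $R$ is not simple as a module over its ring of differential operators. Over a perfect field of positive characteristic, on the other hand, $R$ is always simple in this sense, by Theorem~\ref{theorem:fregular} and \cite[Theorem~2.2]{Smith}. The $4\times4$ Hankel determinant, for instance, defines a hypersurface over $\mathbb{Z}$ that is simple modulo every prime, but not over $\mathbb{Q}$. Mallory~\cite{Mallory:bigness} found a similar contrast between the characteristics for cones over cubic surfaces.
\end{remark}

Two cases of \cite[Question~2.4]{CMSV} are not decided by our results. In both, $R$ does have differential operators of negative degree, by Proposition~\ref{proposition:3by4} and the preceding remark.

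\begin{question}
Is the $3\times4$ Hankel determinantal ring of characteristic zero a pure subring of a polynomial ring? In positive characteristic, is any Hankel determinantal ring with $t\ge3$ a pure subring of a polynomial ring?
\end{question}

\end{document}
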